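\documentclass{amsart}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\K}{\mathrm{K}}
\newcommand{\KU}{\mathrm{KU}}
\newcommand{\KO}{\mathrm{KO}}
\newcommand{\M}{\mathrm{M}}
\renewcommand{\H}{\mathrm{H}}
\newcommand{\Hb}{\overline{\mathrm{H}}{}^1}
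\newcommand{\RG}{\mathrm{R}\Gamma}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\Fil}{\mathrm{Fil}}
\newcommand{\tors}{\mathrm{tors}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Fitt}{Fitt}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Norm}{Norm}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\tr}{tr}

\title{Moore sheaves and special values of Artin $L$-functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Elmanto and Zhang expressed norms of special values of Artin $L$-functions through equivariant algebraic $\K$-groups with coefficients in a Moore spectrum. Their theorem covers sums of monomial representations, and they conjectured a formula for all Galois representations of number fields. We show that the Moore spectra in this conjecture need not exist over the finite Galois group. They always exist as \'etale sheaves, and the resulting $\K$-groups extend those of Elmanto and Zhang.

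For every Artin representation $\rho$ of a global field and every $k\ge2$ with $L(\rho,1-k)\neq0$, we prove that these groups determine the ideal generated by $L(\rho,1-k)$, with no prime inverted. For leading terms in general, we prove that the corrected conjecture is equivalent to Lichtenbaum's conjecture for Dedekind zeta functions. In particular it holds for abelian number fields.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
Lichtenbaum's conjecture extends the analytic class number formula to the negative integers. For a number field $F$ and an integer $k\ge2$, it predicts that up to a power of $2$
\begin{equation}\label{eq:LC}
|\zeta_F^*(1-k)|=\frac{\#\K_{2k-2}(\cO_F)}{\#\K_{2k-1}(\cO_F)_{\tors}}\cdot R_k(F),
\end{equation}
where $\zeta_F^*$ is the leading Taylor coefficient and $R_k(F)$ is Beilinson's regulator. Given the Rost--Voevodsky theorem \cite{Voe}, this is known when $F$ is totally real and $k$ is even \cite{Wiles}, and when $F$ is abelian over $\Q$ \cite{HK}. It is open in general.

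Elmanto and Zhang \cite{EZ} found a version for Artin $L$-functions. Let $X$ be either $\Spec\cO_F$ for a number field $F$, or a smooth connected affine curve over a finite field with function field $F$. Let $Y$ be the normalization of $X$ in a finite Galois extension $F'/F$ with group $G$. Let $\rho$ be a representation of $G$ on a projective $\cO_E$-module $T$ of rank $N\geq1$, for a number field $E$, and put $V=T\otimes\Q$. An \textbf{equivariant Moore spectrum} $\M(\rho)$ is a connective spectrum with a $G$-action whose integral homology is $T$ in degree $0$ and vanishes otherwise. Elmanto and Zhang construct one when $\rho$ is a sum of monomial representations. Their main theorem \cite[Theorem 1.3]{EZ} then equates $\Norm_{E/\Q}L(X,\rho,1-k)$ with an explicit multiple of
\begin{equation}\label{eq:EZ}
\frac{\#\pi^G_{2k-2}(\K(Y)\otimes\M(\rho))}{\#\pi^G_{2k-1}(\K(Y)\otimes\M(\rho))}.
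\end{equation}
Over number fields they require $F'$ to be totally real and $k$ to be even, and a power of $2$ is left undetermined unless $F'$ is abelian over $\Q$. They pose two problems \cite[\S1.4]{EZ}: to construct $\M(\rho)$ for every $\rho$, and to treat all number fields by including regulators. The expected outcome is their Generalized Quillen--Lichtenbaum Conjecture \cite[Conjecture 1.9]{EZ}.

\subsection{What is done in this paper}
We take up both problems. Our first result shows that the conjecture has to be reformulated, even after inverting $2$.

\begin{theorem}[Theorem \ref{thm:noMoore} and Example \ref{ex:seven}]\label{thm:A}\leavevmode
\begin{enumerate}
\item For $p=2$ and $p=3$, there is an irreducible representation of a finite group, of dimension $p^2$, such that no lattice in a nonzero multiple of it has an equivariant Moore spectrum. This holds for every $E$, and remains true after localizing at $p$.
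\item A cubic Dirichlet character $\rho$ of conductor $7$ has a finite equivariant Moore spectrum for which, at $k=6$, the $3$-adic valuation of \eqref{eq:EZ} is one less than that of $\Norm_{\Q(\zeta_3)/\Q}L(\Z,\rho,-5)$.
\end{enumerate}
\end{theorem}

Every finite group is the Galois group of an extension of totally real fields, so (1) does occur in arithmetic. Both failures disappear if we realize $\rho$ over $X$ in place of $\mathrm{B}G$. A \textbf{Moore sheaf} $\cM$ for $\rho$ consists, for each prime $\ell$, of an \'etale sheaf of spectra on $X[1/\ell]$ whose stalk at $x$ is an $\ell$-local Moore spectrum for the inertia invariants $T^{I_x}$, and which has a standard form at the real places (Definition \ref{def:Moore}). To it we attach finitely generated abelian groups $\K_n(X;\cM)$ for $n\ge2$, by \'etale descent (Definition \ref{def:K}).

\begin{theorem}[Theorems \ref{thm:exist} and \ref{thm:compare}]\label{thm:B}
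Every $\rho$ has a Moore sheaf. When $\rho$ is a sum of monomial representations, the spectrum $\M(\rho)$ constructed in \cite{EZ} gives a Moore sheaf $\cM$ with
\[
\K_n(X;\cM)\cong\pi_n^G(\K(Y)\otimes\M(\rho)),\qquad n\ge2.
\]
\end{theorem}

Call the pair $(\rho,k)$ \textbf{critical} if $F$ is a function field, or if $F$ is totally real and every complex conjugation acts on $T$ by $(-1)^k$. For $k\geq2$, the functional equation shows that these are exactly the pairs with $L(X,\rho,1-k)\ne0$. The value then lies in $E^\times$, compatibly with the embeddings of $E$ (see \cite[Theorem 1.2]{CL} for number fields). We write $\Fitt$ for the Fitting ideal of a finite $\cO_E$-module; its norm is the order of the module.

\begin{theorem}[Main Theorem]\label{thm:main}
Let $\rho$ be any representation as above, let $\cM$ be any Moore sheaf for $\rho$, and let $k\ge2$ satisfy $L(X,\rho,1-k)\ne0$. Then $\K_{2k-2}(X;\cM)$ and $\K_{2k-1}(X;\cM)$ are finite $\cO_E$-modules, independent of $\cM$, and there is an equality of fractional ideals
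\[
L(X,\rho,1-k)\cdot\cO_E=2^{r_1(F)N}\cdot\frac{\Fitt\K_{2k-2}(X;\cM)}{\Fitt\K_{2k-1}(X;\cM)}.
\]
The norm of the value is given as follows.
\begin{enumerate}
\item (Function fields) Let $x$ run over the places of $F$ not on $X$, with decomposition groups $D_x\le G$. Then
\[
\Norm_{E/\Q}L(X,\rho,1-k)=(-1)^{\sum_x\dim_\Q V^{D_x}}\cdot\frac{\#\K_{2k-2}(X;\cM)}{\#\K_{2k-1}(X;\cM)}.
\]
\item (Number fields) We have
\[
\Norm_{E/\Q}L(X,\rho,1-k)=\bigl((-1)^{\lfloor k/2\rfloor}\cdot2\bigr)^{r_1(F)\dim_\Q V}\cdot\frac{\#\K_{2k-2}(X;\cM)}{\#\K_{2k-1}(X;\cM)}.
\]
\end{enumerate}
\end{theorem}

\begin{remark}[Comparison with \cite{EZ}]
By Theorem \ref{thm:B}, this contains the function field and number field cases of \cite[Theorem 1.3]{EZ}; the signs in (1) agree by Dirichlet's unit theorem. It removes the monomial hypothesis. It includes totally odd representations at odd $k$, for which $F'$ has complex places. It fixes the power of $2$ in all cases. Finally, it computes the valuation of the special value at each prime of $E$, whereas the norm cannot distinguish $\rho$ from its conjugates. Finite fields are easier; see Remark \ref{rem:finite}.
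\end{remark}

\begin{remark}[The prime $2$]
For number fields, the equality at the primes above $2$ uses a theorem from the recent preprint \cite{Chen}, stated below as Theorem \ref{thm:Chen}. Nothing else in this paper depends on that preprint.
\end{remark}

Now let $F$ be any number field and $k\ge2$ any integer. In \S\ref{ssec:reg} we define a regulator $R_k(X;\cM)$ and an explicit integer $\epsilon_k(T)$. Define $\delta_k(\rho)>0$ by
\begin{equation}\label{eq:delta}
\Bigl|\prod_{\tau\colon E\to\CC}L^*(X,\tau\circ\rho,1-k)\Bigr|=\delta_k(\rho)\cdot2^{\epsilon_k(T)}\cdot\frac{\#\K_{2k-2}(X;\cM)}{\#\K_{2k-1}(X;\cM)_{\tors}}\cdot R_k(X;\cM).
\end{equation}
Read with Moore sheaves, the conjecture of Elmanto and Zhang says that $\delta_k(\rho)$ is a power of $2$. For the trivial lattice $\Z$ we write $\delta_k(F)$, and this statement is \eqref{eq:LC}.

\begin{theorem}[Leading terms]\label{thm:reg}
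The number $\delta_k(\rho)$ depends only on the $\Q[G]$-module $V$. If $m[V]=\sum_Hn_H[\Q[G/H]]$ with integers $m\geq1$ and $n_H$, as Artin's induction theorem always allows, then
\[
\delta_k(\rho)^m=\prod_{H\le G}\delta_k(F'^H)^{n_H}.
\]
Consequently:
\begin{enumerate}
\item We have $\delta_k(\rho)=1$ for all $\rho$ if and only if $\delta_k(F'^H)=1$ for all $H\le G$.
\item We have $\delta_k(\rho)\in2^{\Q}$ for all $\rho$ if and only if \eqref{eq:LC} holds for all the fields $F'^H$. The exponent is then an integer if $G$ is abelian or $E$ contains the $|G|$-th roots of unity.
\item If $F'$ is abelian over $\Q$, then $\delta_k(\rho)\in2^\Z$ for all $\rho$ and all $k\ge2$.
\end{enumerate}
\end{theorem}

\subsection{Outline of proof}
The obstructions to realizing a lattice by a Moore spectrum lie in cohomological degrees at least $3$. A finite group has cohomology there, and Steenrod operations detect a nonzero obstruction in our examples. The scheme $X[1/\ell]$ has cohomological dimension $2$ relative to its infinite places (\S\ref{sec:coh}). So its only obstructions come from lattices over $C_2$, and these are all realizable (\S\ref{sec:Moore}).

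The same bound leaves two lines in the descent spectral sequence relative to the infinite places. This gives an exact sequence relating $\K_*(X;\cM)$ to \'etale cohomology and to $\pi_*\KO$ (\S\ref{sec:K}). The resulting Euler characteristic depends only on $V$, so it extends to virtual representations. We can then apply Brauer and Artin induction without having to realize a virtual relation by a map of spectra (\S\ref{sec:proof}).

\subsection{Related work}
The problem and the monomial case are due to Elmanto and Zhang. The obstruction in Lemma \ref{lem:Carlsson} is that of Carlsson \cite{Car}, in the form given by Benson and Habegger \cite{BH}. Our addition is a choice of irreducible representations for which it excludes every lattice. Obstruction theory for equivariant Moore spaces was developed by Smith \cite{Smith}. Our $\ell$-adic groups are twisted forms of the \'etale $\K$-theory of Dwyer and Friedlander \cite{DF}. For the trivial lattice, their $2$-primary computation is due to Rognes and Weibel \cite{RW}.

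Formulas for critical values in terms of \'etale cohomology were conjectured by Coates and Lichtenbaum \cite{CL}. At odd primes they follow from Wiles's theorem; see \cite{BN,CKPS} and, for general Artin representations, de Jeu and Navilarekallu \cite{dJN}. Chen \cite{Chen} recently deduced the $2$-primary formula for totally real zeta values from Kurihara's equivariant main conjecture. This already removes the undetermined power of $2$ from the monomial, totally real case of \cite{EZ}. Chen also proves Yamazaki's conjecture, a norm formula at $k=2$ for all totally real lattices in terms of Somekawa $\K$-groups. That proof, like ours, combines invariance under isogeny with an induction theorem. We prove no new case of a main conjecture.

\subsection{Future work}
We do not prove \eqref{eq:LC} for any new field. So for non-critical pairs with $F'$ non-abelian over $\Q$, the corrected conjecture remains conditional, and Theorem \ref{thm:reg} shows that \eqref{eq:LC} is exactly what is missing. We do not treat $k=1$. We also do not know whether every lattice acquires an equivariant Moore spectrum after inflation to a larger finite group.

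\subsection*{Notation and convention}
We keep $X,Y,F,F',G,E,T,V,N$ as above.
\begin{itemize}
\item $\ell$ is a prime different from the characteristic of $F$, $X_\ell=X[1/\ell]$, and $T_\ell=T\otimes\Z_\ell$.
\item $r_1(F)$ is the number of real places, which is $0$ for a function field.
\item The Euler factor of $L(X,\rho,s)$ at $x$ is $\det_E(1-\#\kappa(x)^{-s}\Fr_x\mid V^{I_x})^{-1}$, with $\Fr_x$ the arithmetic Frobenius.
\item $\cT=j_*T$ for $j\colon\Spec F\to X$. Its stalk at a closed point $x$ is $T^{I_x}$. We write $f_H\colon Y/H\to X$ for the projection. The sheaf attached to a lattice induced from $H$ is the direct image under $f_H$ of the sheaf attached to that lattice.
\item Sheaves of spectra are hypercomplete \'etale sheaves, so equivalences are detected on stalks. The \'etale site of $X_\ell$ has a basis of objects of $\ell$-cohomological dimension at most $2$. Hence Postnikov towers with $\ell$-primary torsion layers in positive degrees converge (see \cite[\S2]{CM}).
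\item $\sigma$ is the sign representation of $C_2$, and $\DD$ is Spanier--Whitehead duality.
\item For a homomorphism $u$ with finite kernel and cokernel, $q(u)=\#\coker u/\#\ker u$.
\end{itemize}

\section{\'Etale cohomology of Galois lattices}\label{sec:coh}
\subsection{Cohomology relative to the infinite places}
Let $U\subseteq X_\ell$ be a nonempty open subscheme. Put $X_\infty=\Spec(F\otimes_\Z\RR)$, which is empty for a function field. For a sheaf $\cF$ of abelian groups or spectra on $U$, set
\[
\RG_\infty(\cF)=\RG(X_\infty,\cF)=\prod_{v\mid\infty}\cF_v^{hG_v},\qquad
\RG_+(U,\cF)=\fib\bigl(\RG(U,\cF)\to\RG_\infty(\cF)\bigr).
\]
Here $G_v=\mathrm{Gal}(\CC/F_v)$, and $\cF_v$ is the stalk with its $G_v$-action. This is the totally positive cohomology used in \cite{CKPS}. We recall its two basic properties.

\begin{lemma}\label{lem:plus}
Let $\cF$ be an $\ell$-primary torsion sheaf on $U$.
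\begin{enumerate}
\item $\H^s_+(U,\cF)=0$ for $s\ge3$.
\item If $\cF$ is constructible, the groups $\H^s_+(U,\cF)$ are finite. If moreover $F$ is a number field and $A$ is the generic stalk, then $\#\H^0_+\cdot\#\H^2_+/\#\H^1_+=(\#A)^{-[F:\Q]}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Cohomology commutes with filtered colimits, so we may assume $\cF$ constructible. By \cite[II.2.3]{Milne} there is an exact sequence, for $s\geq1$,
\[
\H^s_c(U,\cF)\to\H^s(U,\cF)\to\bigoplus_{v\notin U}\H^s(F_v,\cF)\to\H^{s+1}_c(U,\cF)\to\cdots.
\]
By Artin--Verdier duality \cite[II.3.1]{Milne}, $\H^s_c(U,\cF)$ is finite and dual to $\Ext^{3-s}_U(\cF,\mathbb{G}_m)$. In particular it vanishes for $s\ge4$. There is a finite place $w\notin U$. The map $\H^2(F_w,\cF)\to\H^3_c(U,\cF)$ is onto, because its dual $\Hom_U(\cF,\mathbb{G}_m)\to\Hom_{F_w}(\cF,\mathbb{G}_m)$ is injective. Finite places have no cohomology above degree $2$. Hence $\H^s(U,\cF)\to\H^s_\infty(\cF)$ is onto for $s=2$ and bijective for $s\ge3$, which is (1).

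Tate's Euler characteristic formula \cite[I.5.1 and II.2.13]{Milne} reads
\[
\frac{\#\H^0(U,\cF)\cdot\#\H^2(U,\cF)}{\#\H^1(U,\cF)}=\frac{\#\H^0_\infty(\cF)}{(\#A)^{[F:\Q]}}.
\]
The groups $G_v$ are cyclic, so $\#\H^1_\infty(\cF)=\#\H^2_\infty(\cF)$. Now (2) follows from the long exact sequence.
\end{proof}

\begin{lemma}\label{lem:ext}
For an $\ell$-primary torsion sheaf $\cA$ on $X_\ell$, the map $\Ext^s_{X_\ell}(\cT,\cA)\to\Ext^s_{X_\infty}(\cT,\cA)$ is onto for $s=2$ and bijective for $s\ge3$.
\end{lemma}
\begin{proof}
Since $\cT$ is $\Z$-constructible, the stalks of $\cE^i=\mathcal{E}xt^i(\cT,\cA)$ are the Ext groups over the strict localizations. Where $\cT$ is locally constant, $\cE^i=0$ for $i>0$. Over the strict localization at a closed point $x$, with generic point $\eta$, there is an exact sequence
\[
0\to T^{I_x}\to\cT\to j_!(T/T^{I_x})\to0.
\]
The first term is constant and free, so it has no higher Ext groups. Since $T/T^{I_x}$ is free, the Ext groups of the last term are $\H^i(\eta,\Hom(T/T^{I_x},\cA))$, and these vanish for $i\ge2$.

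Thus $\cE^0$ is a torsion sheaf, $\cE^1$ is a torsion sheaf supported at finitely many closed points, and $\cE^i=0$ for $i\geq2$. Finite fields have cohomological dimension $1$. With Lemma \ref{lem:plus}(1), this shows that $\RG_+(X_\ell,\mathrm{R}\mathcal{H}om(\cT,\cA))$ has no cohomology in degrees $\ge3$.
\end{proof}

\subsection{Tate twists}
Write $\H^s(k)=\lim_\nu\H^s(X_\ell,\cT\otimes\mu_{\ell^\nu}^{\otimes k})$, and define $\H^s_+(k)$ and $\H^s_\infty(k)$ in the same way. These are finitely generated $\cO_E\otimes\Z_\ell$-modules. We write $\H^s_+(U,k)$ when $X_\ell$ is replaced by $U$. For $k\ge1$ we have $\H^0(k)=0$, since no $\Fr_x$ has a nonzero fixed vector in $T_\ell^{I_x}(k)$. So there is an exact sequence
\begin{equation}\label{eq:les}
0\to\H^0_\infty(k)\to\H^1_+(k)\to\H^1(k)\to\H^1_\infty(k)\to\H^2_+(k)\to\H^2(k)\to\H^2_\infty(k)\to0.
\end{equation}
Put $\Hb(k)=\H^1_+(k)/\H^0_\infty(k)$, and similarly over $U$.

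\begin{lemma}\label{lem:change}
Let $k\ge2$.
\begin{enumerate}
\item The kernel and cokernel of $\H^s(k)\to(\H^s(Y_\ell,\Z_\ell(k))\otimes T)^G$ are killed by $|G|$.
\item Let $F$ be a number field and $T'\subseteq T$ a $G$-stable sublattice of finite index. The induced maps $u^s$ on $\H^s_+(k)$ satisfy $q(u^1)/q(u^2)=[T_\ell:T'_\ell]^{[F:\Q]}$.
\item Suppose $Y$ is \'etale over $U$, and put $Q_x=(T_\ell)_{I_x}(k-1)$ for $x\in X_\ell\smallsetminus U$. There is an exact sequence
\[
0\to\Hb(k)\to\Hb(U,k)\to\bigoplus_x\H^0(x,Q_x)\to\H^2_+(k)\to\H^2_+(U,k)\to\bigoplus_x\H^1(x,Q_x)\to0.
\]
\end{enumerate}
\end{lemma}
\begin{proof}
(1) We have $\cT=(f_{1*}\Z\otimes T)^G$, where $T$ on the right is a constant sheaf. The inclusion and the norm map compose to $|G|$ in one order and to $\sum_{g\in G}g$ in the other.

(2) Apply Lemma \ref{lem:plus}(2) to the $k$-th twist of the $\ell$-part of $j_*T/j_*T'$.

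(3) Let $I$ be the absolute inertia group at $x$. The continuous cohomology of $I$ with coefficients in $T_\ell(k)$ is $T_\ell^{I_x}(k)$ in degree $0$ and $Q_x$ in degree $1$, and vanishes otherwise. The first group is the completed stalk of $\cT(k)$. So the cone of the restriction from $X_\ell$ to $U$ is $\bigoplus_x\RG(x,Q_x)[-1]$. Take cohomology and divide the first two terms by $\H^0_\infty(k)$.
\end{proof}

\section{Equivariant Moore spectra and Moore sheaves}\label{sec:Moore}
\subsection{Irreducible representations without Moore spectra}
We answer the question left open in \cite[Remark 6.11]{EZ}. The first lemma is essentially in \cite{Car,BH}; we include the proof for spectra.

\begin{lemma}\label{lem:Carlsson}
Let $P=C_p\times C_p$ act on a spectrum $M$ whose mod $p$ cohomology is a finite module $W$ concentrated in degree $0$. If $W$ is free over every subgroup of order $p$, then $W$ is free over $P$.
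\end{lemma}
\begin{proof}
Let $S=\F_p[y_1,y_2]\subseteq\H^*(P;\F_p)$ be generated by the classes of degree $1$ if $p=2$, and by their Bocksteins if $p$ is odd. The finitely generated $S$-module $\H^*(M_{hP};\F_p)=\H^*(P;W)$ carries Steenrod operations satisfying the Cartan formula. The total power $\mathcal P$ is an automorphism of the product of its graded pieces. If $y\in S$ kills this module, then so does $\mathcal P(y)$, because $\mathcal P(y)z=\mathcal P(y\cdot\mathcal P^{-1}z)$.

The annihilator is therefore a homogeneous ideal stable under $y_i\mapsto y_i+y_i^p$. By a theorem of Serre \cite{Serre}, its zero locus is a union of linear subspaces defined over $\F_p$. As $P$ is a $p$-group, this locus is the support variety of $W$. The lines defined over $\F_p$ correspond to the subgroups of order $p$, and such a line lies in the support variety only if $W$ is not free over that subgroup \cite{AS}. So the support variety is trivial, and $W$ is free \cite[Chapter 5]{Benson}.
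\end{proof}

For $p=2$ let $\widetilde A=2.A_5$ be the binary icosahedral group, and for $p=3$ let $\widetilde A=3.A_6$ be the Valentiner group. In both cases the center $Z$ has order $p$, the quotient $A=\widetilde A/Z$ is $\mathrm{PSL}_2(\F_{p^2})$, and $\widetilde A$ has a faithful irreducible representation $\theta$ of dimension $p$. Embed $Z$ diagonally in $\widetilde A\times\widetilde A$. Then $(g,h)\cdot z=gzh^{-1}$ defines an irreducible representation $\rho_p$ of $G=(\widetilde A\times\widetilde A)/Z$ on $\End(\theta)$.

\begin{theorem}\label{thm:noMoore}
Let $E\subset\CC$ be a number field and $T$ an $\cO_E[G]$-lattice with $T\otimes_{\cO_E}\CC\cong\rho_p^{\oplus n}$ for some $n\ge1$. Then neither $T$ nor $T\otimes\Z_{(p)}$ has an equivariant Moore spectrum.
\end{theorem}
\begin{proof}
Let $P\cong C_p\times C_p$ be a Sylow subgroup of the diagonal copy of $A$ in $G$. A Moore spectrum would have mod $p$ cohomology dual to $T/p$. By Lemma \ref{lem:Carlsson}, it suffices to show that $T/p$ is free over each subgroup of order $p$ in $P$, but not over $P$. Enlarging $E$ replaces $T/p$ by a sum of copies of itself, so we may assume that $\theta$ is defined over $E$.

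Let $\cO$ be the completion of $\cO_E$ at any prime above $p$, with uniformizer $\varpi$, and let $\Lambda$ be an $\cO[\widetilde A]$-lattice affording $\theta$. The center acts by $p$-th roots of unity, so $\overline\Lambda=\Lambda/\varpi$ is an $A$-module of dimension $p$. It has a nontrivial composition factor, as the Brauer character of an element of order $5$ shows. The absolutely simple $A$-modules in characteristic $p$ have dimensions $1,2,2,4$ for $p=2$ and $1,3,3,4,9$ for $p=3$. Those of dimension $p$ are $\mathrm{Sym}^{p-1}$ of the natural module and its Frobenius twist. So $\overline\Lambda$ is a form of one of these. In particular it is absolutely simple, and every element of order $p$ acts on it by a single Jordan block.

Thus $\End(\overline\Lambda)$ is an absolutely simple $G$-module. By Burnside's theorem and Nakayama's lemma, $\cO[G]$ surjects onto the full matrix algebra $\End_\cO(\End\Lambda)$. The action on $T\otimes_{\cO_E}\cO$ factors through this algebra, so $T\otimes_{\cO_E}\cO\cong(\End\Lambda)^{\oplus n}$.

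Let $Q\le P$. An $\cO[Q]$-lattice is cohomologically trivial if and only if its reduction modulo $p$ is, and if and only if its reduction modulo $\varpi$ is. For $\F_p[Q]$-modules, cohomological triviality is freeness. Finally, $\overline\Lambda\otimes\overline\Lambda{}^*$ is free over $Q$ if and only if $\overline\Lambda$ is, because $\overline\Lambda$ is a summand of $\overline\Lambda\otimes\overline\Lambda{}^*\otimes\overline\Lambda$. The module $\overline\Lambda$ is free when $|Q|=p$, and its dimension is too small for it to be free over $P$.
\end{proof}

\subsection{Existence of Moore sheaves}
At a real place $v$, the classification of $C_2$-lattices gives
\[
T|_{G_v}\cong\Z^{a_v}\oplus\Z(\sigma)^{b_v}\oplus\Z[C_2]^{c_v}.
\]
The multiplicities are determined by $T\otimes\Z_{(2)}$. Put $a=\sum_va_v$ and $b=\sum_vb_v$. The three summands are realized by the spectra $\mathrm S^0$, $\mathrm S^{1-\sigma}$ and $C_{2+}$ with their $C_2$-actions.

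\begin{definition}\label{def:Moore}
A \textbf{Moore sheaf} for $\rho$ is a family $\cM=(\cM_\ell)_\ell$ of sheaves of spectra on the schemes $X_\ell$, with isomorphisms $\pi_0\cM_\ell\cong\cT\otimes\Z_{(\ell)}$, such that:
\begin{enumerate}
\item[(M1)] each stalk of $\cM_\ell$ is a finite sum of copies of the local sphere $\Sph_{(\ell)}$;
\item[(M2)] at each real place $v$, the stalk with its $G_v$-action is a sum of copies of the $\ell$-localizations of $\mathrm S^0$, $\mathrm S^{1-\sigma}$ and $C_{2+}$.
\end{enumerate}
\end{definition}

\begin{theorem}\label{thm:exist}
Every $\rho$ has a Moore sheaf.
\end{theorem}
\begin{proof}
Fix $\ell$, and choose a sheaf $M$ on $X_\infty$ which has $\pi_0M\cong T\otimes\Z_{(\ell)}$ and satisfies (M1) and (M2). We build a Postnikov tower of sheaves $\cM^n$ on $X_\ell$ whose stalks are finite sums of copies of $\tau_{\le n}\Sph_{(\ell)}$, together with compatible equivalences $\cM^n|_{X_\infty}\simeq\tau_{\le n}M$. Let $\cM^0$ be the Eilenberg--MacLane sheaf of $\cT\otimes\Z_{(\ell)}$.

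Suppose $\cM^n$ is given. By the Hurewicz theorem, the integral homology of $\tau_{\le n}\Sph$ vanishes in degrees $1,\dots,n+1$, and the next Postnikov invariant identifies its homology in degree $n+2$ with $\pi_{n+1}\Sph$. So there is an exact triangle of complexes of abelian sheaves
\[
\cA[n+2]\to\tau_{\le n+2}(\H\Z\otimes\cM^n)\to\cT\otimes\Z_{(\ell)},
\]
where $\cA$ is an $\ell$-primary torsion sheaf. Maps $\cM^n\to\Sigma^{n+2}\H\cA$ correspond by adjunction to maps from the middle term to $\cA[n+2]$. This gives an exact sequence
\begin{equation}\label{eq:obs}
\Ext^{n+2}_{X_\ell}(\cT,\cA)\to[\cM^n,\Sigma^{n+2}\H\cA]\to\End(\cA)\xrightarrow{\ \partial\ }\Ext^{n+3}_{X_\ell}(\cT,\cA),
\end{equation}
which maps to the same sequence over $X_\infty$.

Over $X_\infty$, the Postnikov invariant $\beta_\infty$ of $M$ lifts $\mathrm{id}_\cA$. Hence $\partial(\mathrm{id}_\cA)$ restricts to zero there. It vanishes by Lemma \ref{lem:ext}, since $n+3\ge3$. Choose a lift $\beta$ of $\mathrm{id}_\cA$. Its restriction differs from $\beta_\infty$ by a class in $\Ext^{n+2}_{X_\infty}(\cT,\cA)$. This class extends to $X_\ell$ by Lemma \ref{lem:ext}, since $n+2\ge2$. So we may arrange that $\beta$ restricts to $\beta_\infty$.

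Put $\cM^{n+1}=\fib(\beta)$. A homotopy $\beta|_{X_\infty}\simeq\beta_\infty$ gives the equivalence over $X_\infty$. On a stalk, the Ext groups in \eqref{eq:obs} vanish, so $\beta$ is the Postnikov invariant of a sum of spheres. The stalks of $\cM^{n+1}$ therefore have the required form. Finally put $\cM_\ell=\lim_n\cM^n$. The tower converges, so $\tau_{\le n}\cM_\ell\simeq\cM^n$, and (M1) and (M2) follow.
\end{proof}

\section{Algebraic $\K$-theory with coefficients in a Moore sheaf}\label{sec:K}
\subsection{Reminders on $\K$-theory}
Let $\cK$ be the \'etale sheaf associated with algebraic $\K$-theory. For a sheaf of spectra $\cF$ on $X_\ell$, put
\[
\K(X;\cF)_\ell=\lim_\nu\RG(X_\ell,\cK\otimes\cF/\ell^\nu).
\]
We use the following known results. They apply to $X$ and to every $Y/H$.

\begin{theorem}\label{thm:known}\leavevmode
\begin{enumerate}
\item (Quillen, Borel, Harder, Bass--Milnor--Serre; see \cite{Kbook}) The groups $\K_n(X)$ and $\K_n(X_\ell)$ are finitely generated, and $\K_1$ is the group of units. For $n\ge2$, we have $\K_n(X)\otimes\Z_\ell\cong\K_n(X_\ell)\otimes\Z_\ell$, and $\K_n(X)$ is finite if $n$ is even. For a function field and $n\ge2$, it is finite of order prime to the characteristic.
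\item (Gabber, Suslin; see \cite{Kbook,Tho}) The sheaf $\cK/\ell^\nu$ on $X_\ell$ has homotopy sheaves $\mu_{\ell^\nu}^{\otimes i}$ in degree $2i\ge0$, compatibly with pullback, and no others. Its stalk at an infinite place is $\mathrm{ku}/\ell^\nu$, with $G_v$ acting through complex conjugation.
\item (Rost--Voevodsky; see \cite{Voe,RO} and \cite[Theorems 1.2 and 1.3]{CM}) The map $\K_n(X_\ell)\otimes\Z_\ell\to\pi_n\K(X;\Sph)_\ell$ is an isomorphism for $n\ge1$.
\end{enumerate}
\end{theorem}

\subsection{The descent computation}
For a Moore sheaf $\cM$, we abbreviate $\K(X;\cM_\ell)_\ell$ to $\K(X;\cM)_\ell$.

\begin{proposition}\label{prop:descent}
Let $\cM$ be a Moore sheaf and $k\ge2$. There is a subgroup $B\subseteq\H^0_\infty(k)$ and an exact sequence
\[
0\to\H^1_+(k)/B\to\pi_{2k-1}\K(X;\cM)_\ell\to\Phi\to\H^2_+(k)\to\pi_{2k-2}\K(X;\cM)_\ell\to\Psi\to0,
\]
compatible with \eqref{eq:les} through edge maps $\pi_{2k-s}\K(X;\cM)_\ell\to\H^s(k)$. The groups $\Phi$ and $\Psi$ are finite, and $[\H^0_\infty(k):B]=\#\Psi$. They vanish for odd $\ell$. For $\ell=2$ their orders are
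\[
\begin{array}{c|cccc}
k\bmod4&0&1&2&3\\\hline
\#\Phi&1&2^a&2^b&1\\
\#\Psi&1&1&2^a&2^b
\end{array}
\]
\end{proposition}
\begin{proof}
By (M1) and Theorem \ref{thm:known}(2), the homotopy sheaves of $\cK\otimes\cM_\ell/\ell^\nu$ are $\cT\otimes\mu_{\ell^\nu}^{\otimes i}$ in degree $2i\geq0$, and zero otherwise. Put
\[
\Fil^i=\lim_\nu\RG\bigl(X_\ell,\tau_{\ge2i}(\cK\otimes\cM_\ell/\ell^\nu)\bigr),
\]
and define $\Fil^i_+$ and $\Fil^i_\infty$ in the same way. These filtrations are complete. Their $i$-th graded pieces have homotopy groups $\H^s(i)$, $\H^s_+(i)$ and $\H^s_\infty(i)$ in degree $2i-s$.

Since $\H^0(k-1)=0$, the quotient $\Fil^0/\Fil^k$ has no homotopy in degrees $\ge2k-2$. So $\pi_n\Fil^k=\pi_n\K(X;\cM)_\ell$ for $n\ge2k-2$. By Lemma \ref{lem:plus}, $\Fil^i_+$ is $(2i-2)$-connective. Hence $\pi_{2k-s}\Fil^k_+=\H^s_+(k)$ for $s\geq1$. The homotopy sequence of $\Fil^k_+\to\Fil^k\to\Fil^k_\infty$ maps to that of the $k$-th graded pieces, which is \eqref{eq:les}. This gives the asserted sequence, with
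\[
B=\mathrm{im}\bigl(\pi_{2k}\Fil^k_\infty\to\H^0_\infty(k)\bigr),\qquad\Phi=\pi_{2k-1}\Fil^k_\infty,\qquad\Psi=\pi_{2k-2}\Fil^k_\infty.
\]

We compute these groups one summand at a time, using (M2). Complex places and summands $C_{2+}$ contribute nothing to $\Phi$, $\Psi$ or $\H^0_\infty(k)/B$. A summand $\mathrm S^0$ contributes the $\ell$-completion of $(\tau_{\ge2k}\KU)^{hC_2}$ to $\Fil^k_\infty$. Since $\KU^{hC_2}=\KO$, its contributions to these three groups are the $\ell$-parts of
\[
\pi_{2k-1}\KO,\qquad\ker(\pi_{2k-2}\KO\to\pi_{2k-2}\KU),\qquad\coker\bigl(\pi_{2k}\KO\to(\pi_{2k}\KU)^{C_2}\bigr).
\]
The first has order $2$ for $k\equiv1\pmod4$, the other two have order $2$ for $k\equiv2\pmod4$, and they vanish otherwise. By Real Bott periodicity \cite{Atiyah}, $\KU\otimes\mathrm S^{1-\sigma}\simeq\Sigma^2\KU$ equivariantly. So a summand $\mathrm S^{1-\sigma}$ contributes in weight $k$ what $\mathrm S^0$ contributes in weight $k-1$.
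\end{proof}

In particular, the edge maps have finite kernel and cokernel, and they are bijective if $\ell$ is odd or $r_1(F)=0$. Apply this also to $Y$ with the constant sheaf $\Sph$. For $n=2k-s\ge2$ with $s\in\{1,2\}$, we obtain maps
\[
\pi_n\K(X;\cM)_\ell\to\H^s(k)\to(\H^s(Y_\ell,\Z_\ell(k))\otimes T)^G\leftarrow(\K_n(Y)\otimes T)^G\otimes\Z_\ell.
\]
By Lemma \ref{lem:change}(1) and Theorem \ref{thm:known}, they have finite kernels and cokernels, and are bijective for $\ell\nmid2|G|$. Writing $W_n=(\K_n(Y)\otimes V)^G$, we get an isomorphism
\begin{equation}\label{eq:rational}
\Q\otimes\prod_\ell\pi_n\K(X;\cM)_\ell\cong W_n\otimes\prod_\ell\Z_\ell.
\end{equation}
We assemble the integral groups by the usual arithmetic square.

\begin{definition}\label{def:K}
For $n\ge2$, the group $\K_n(X;\cM)$ is the fiber product of $W_n$ and $\prod_\ell\pi_n\K(X;\cM)_\ell$ over \eqref{eq:rational}.
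\end{definition}

This group is finitely generated, with rationalization $W_n$ and $\ell$-completion $\pi_n\K(X;\cM)_\ell$. It does not change when $F'$ is enlarged. It is finite for even $n$. By Theorem \ref{thm:known}(1) and Borel's theorem, recalled in \S\ref{ssec:reg}, it is finite for $n=2k-1$ exactly when $(\rho,k)$ is critical.

\begin{corollary}\label{cor:critical}
Suppose $(\rho,k)$ is critical. The $\ell$-parts of $\K_{2k-1}(X;\cM)$ and $\K_{2k-2}(X;\cM)$ are canonically
\[
\begin{cases}
\H^1_+(k)/2\H^0_\infty(k)\ \text{ and }\ \H^2(k),&k\equiv2,3\pmod4;\\
\Hb(k)\ \text{ and }\ \H^2_+(k),&k\equiv0,1\pmod4.
\end{cases}
\]
In particular they are $\cO_E$-modules independent of $\cM$. In both cases, the $\ell$-part of the fractional ideal $\Fitt\K_{2k-2}(X;\cM)/\Fitt\K_{2k-1}(X;\cM)$ is $\Fitt\H^2_+(k)/\Fitt\Hb(k)$.
\end{corollary}
\begin{proof}
Each $G_v$ acts trivially on $T_\ell(k)$. So $\H^0_\infty(k)\cong T_\ell^{r_1(F)}$, $\H^1_\infty(k)=0$ and $\H^2_\infty(k)\cong(T_\ell/2)^{r_1(F)}$. Only $\ell=2$ needs an argument. The summands in (M2) are all $\mathrm S^0$ if $k$ is even, and all $\mathrm S^{1-\sigma}$ if $k$ is odd. Hence $\Phi=0$. For $k\equiv0,1$ we also have $\Psi=0$, and the claim follows.

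For $k\equiv2,3$ we have $B=2\H^0_\infty(k)$. The map $\Psi\to\H^2_\infty(k)$ is bijective, because $\eta^2\in\pi_2\KO$ is detected in $\H^2(C_2;\pi_4\KU)$. The five lemma then identifies the even group with $\H^2(k)$. Both Fitting ideals are multiplied by $2^{r_1(F)N}$, so their ratio is unchanged.
\end{proof}

\begin{remark}[Finite fields]\label{rem:finite}
The same constructions apply to $X=\Spec\F_q$, which has cohomological dimension $1$. The obstruction groups in \eqref{eq:obs} vanish, and only $\H^1(k)$ contributes in positive degrees. For every lattice and every $k\ge1$, the group in degree $2k$ is zero and the group in degree $2k-1$ is $T/(1-q^k\rho(\Fr))T$. Its Fitting ideal is generated by $L(\F_q,\rho,-k)^{-1}$.
\end{remark}

\subsection{Comparison with equivariant $\K$-groups}\label{ssec:compare}
Regard $G/H\mapsto\K(Y/H)$ as a presheaf of spectra on the orbit category of $G$. By a finite $G$-CW spectrum we mean a presheaf $D$ built from finitely many cells $\Sigma^i(G/H)_+$ with $i\in\Z$. For such $D$ we take
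\[
\pi_n^G(\K(Y)\otimes\DD D)=\pi_n\Map(D,\K(Y/-))
\]
as the meaning of the left side. This is the group computed in \cite[Construction 5.6]{EZ}, where $\M(\rho)$ is the dual of such a $D$. It involves no transfers.

Let $D\mapsto\cM_{D,\ell}$ be the exact contravariant functor with $(G/H)_+\mapsto f_{H*}\Sph_{(\ell)}$. The geometric fiber of $f_H$ at $x$ is $I_x\backslash G/H$. So the stalk of $\cM_{D,\ell}$ at $x$ is $\DD(D/I_x)_{(\ell)}$, where $D/I_x$ is the strict orbit spectrum. By Theorem \ref{thm:known}(2), the natural map $\cK_X\otimes f_{H*}\Sph\to f_{H*}\cK_{Y/H}$ is an equivalence modulo $\ell^\nu$. Thus $\K(X;f_{H*}\Sph)_\ell\simeq\K(Y/H;\Sph)_\ell$, and there are natural maps
\begin{equation}\label{eq:compare}
\pi_n^G(\K(Y)\otimes\DD D)\otimes\Z_\ell\to\pi_n\K(X;\cM_{D,\ell})_\ell.
\end{equation}

\begin{theorem}\label{thm:compare}\leavevmode
\begin{enumerate}
\item If the cells of $D$ have dimension at least $-d$, then \eqref{eq:compare} is bijective for $n\ge d+3$.
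\item If $\DD D$ is one of the spectra $\M(\rho)$ constructed in \cite{EZ}, then $\cM_D$ is a Moore sheaf, and $\pi_n^G(\K(Y)\otimes\M(\rho))\cong\K_n(X;\cM_D)$ for all $n\ge2$.
\end{enumerate}
\end{theorem}
\begin{proof}
For $D=(G/H)_+$, the fiber of the comparison map has no homotopy above degree $1$, by Theorem \ref{thm:known}. Induction over the cells gives (1).

The spectra in (2) are sums of inductions of inflations of the spectra attached to faithful characters of cyclic groups \cite[Construction 5.4 and Proposition 6.10]{EZ}. Induction from $H$ corresponds to $f_{H*}$, which preserves Moore sheaves. Inflation only changes the choice of $Y$. So we may assume that $G=C_m$ and that $D$ is the total fiber of the cube $J\mapsto(G/C_J)_+$. Here $J$ runs over the sets of primes dividing $m$, and $C_J$ is the subgroup of order $\prod_{p\in J}p$. Then $\cM_{D,\ell}$ and the two spectra in \eqref{eq:compare} are total cofibers of cubes.

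We separate $\ell$ from the other primes, as in the proof of \cite[Proposition 5.14]{EZ}. Say that a presheaf $A$ of $\Z_{(\ell)}$-modules on the orbit category \emph{descends} if $A(G/H')\cong A(G/H)^{H'}$ whenever $H\le H'$ has index prime to $\ell$. In the cube $J\mapsto A(G/C_J)$, an edge in a direction $p\ne\ell$ is then the split inclusion of the $C_p$-invariants. So the total complex of the cube is naturally quasi-isomorphic to
\begin{equation}\label{eq:twoterm}
eA(G/C_\ell)\to eA(G/1),\qquad e=\prod_{p\mid m,\ p\ne\ell}\Bigl(1-\frac1p\sum_{g\in C_p}g\Bigr),
\end{equation}
in degrees $1$ and $0$. The first term is omitted if $\ell\nmid m$.

The presheaf $G/H\mapsto\Z_{(\ell)}^{I_x\backslash G/H}$ descends, and its complex \eqref{eq:twoterm} computes the homology of the stalk of $\cM_{D,\ell}$ at $x$. The differential is injective with free cokernel, which gives (M1). This complex is the $I_x$-invariant part of the complex at the generic point. Since $\H^1(I_x,-)$ vanishes on summands of permutation lattices, its cokernel is $T^{I_x}\otimes\Z_{(\ell)}$. So $\pi_0\cM_{D,\ell}=\cT\otimes\Z_{(\ell)}$. If a real place has trivial decomposition group, its stalk is a sum of copies of $\mathrm S^0$. Otherwise the stalk is a sum of copies of the dual of $\fib(C_{2+}\to\mathrm S^0)$, which is $\mathrm S^{1-\sigma}$. This gives (M2).

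When $[H':H]$ is prime to $\ell$, the sheaf $f_{H'*}\Sph_{(\ell)}$ is the summand of $f_{H*}\Sph_{(\ell)}$ cut out by averaging over $H'/H$, as one sees on stalks. Hence $\pi_t\K(Y/-;\Sph)_\ell$ descends for all $t$. So does $\K_t(Y/-)\otimes\Z_\ell$. For $t\ge2$ it is the same presheaf, for $t=1$ it consists of units, and for $t=0$ we use $\K_0=\Z\oplus\mathrm{Pic}$ and the norm of ideals.

Each side of \eqref{eq:compare} is therefore an extension of the kernel of \eqref{eq:twoterm} for $t=n-1$ by its cokernel for $t=n$. These terms agree for $t\ge2$. For $t=1$ both kernels vanish, since units inject. So \eqref{eq:compare} is bijective for $n\ge2$. In characteristic $p$, the same description of the left side with $\ell=p$ shows that it vanishes for $n\ge2$.

Finally, $G_+\wedge D\to D$ induces a map $\pi_n^G(\K(Y)\otimes\DD D)\to W_n$, which is compatible with \eqref{eq:rational} by naturality of \eqref{eq:compare}. We obtain a map of finitely generated groups $\pi_n^G(\K(Y)\otimes\DD D)\to\K_n(X;\cM_D)$. It is bijective after completion at every prime, hence bijective.
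\end{proof}

\section{Proof of the main theorems}\label{sec:proof}
\subsection{Nonzero special values}
We first state the arithmetic input for number fields.

\begin{theorem}[{\cite[Theorem 4.1]{Chen}; for odd $\ell$ see \cite{JN}}]\label{thm:Chen}
Let $F$ be totally real, and let $F'/F$ be an abelian CM extension with group $G$ and complex conjugation $c$. Let $U\subseteq X_\ell$ be a nonempty open subscheme over which $Y$ is \'etale, and let $k\ge2$. Put $R=\Z_\ell[G]$, and define $\Theta\in\Q[G]$ by $\psi(\Theta)=L(U,\psi^{-1},1-k)$ for all characters $\psi$. Then
\[
\Ann_R\H^0(F',\Q_\ell/\Z_\ell(k))\cdot\Theta=2^{[F:\Q]}\cdot\frac{1+(-1)^kc}{2}\cdot\Fitt_R\H^2(Y\times_XU,\Z_\ell(k)).
\]
\end{theorem}

Let $(\rho,k)$ be critical. Fix a prime $\lambda\mid\ell$ of $E$, with completed ring of integers $\cO_\lambda$. The groups $\Hb(k)$ and $\H^2_+(k)$ are finite by \S\ref{sec:K}, and their analogues over $U$ are finite by Lemma \ref{lem:change}(3). Let $\chi(U,T)$ be the fractional $\cO_\lambda$-ideal generated by $\Fitt\H^2_+(U,k)/\Fitt\Hb(U,k)$. For number fields and odd $\ell$, the next proposition also follows from \cite[Theorem 1.8]{dJN}.

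\begin{proposition}\label{prop:value}
We have $L(X,\rho,1-k)\cdot\cO_\lambda=2^{r_1(F)N}\chi(X_\ell,T)$.
\end{proposition}
\begin{proof}
We use the following elementary fact. If an endomorphism $u$ of a finitely generated $\cO_\lambda$-module is rationally invertible, then
\begin{equation}\label{eq:det}
\Fitt(\coker u)/\Fitt(\ker u)=\det(u\otimes\Q)\cdot\cO_\lambda.
\end{equation}

\emph{Step 1: removing primes.} Suppose $Y$ is \'etale over $U\subseteq X_\ell$. By Lemma \ref{lem:change}(3) and \eqref{eq:det},
\[
\chi(U,T)=\chi(X_\ell,T)\prod_{x\in X_\ell\smallsetminus U}\det\bigl(1-\#\kappa(x)^{k-1}\Fr_x\mid V^{I_x}\bigr).
\]
The $L$-value changes by the same factors. The Euler factors above $\ell$ are $\lambda$-adic units, as $k\ge2$. So the proposition is equivalent to $L(U,\rho,1-k)\cO_\lambda=2^{r_1(F)N}\chi(U,T)$.

\emph{Step 2: function fields.} Let $\overline U$ be the base change of $U$ to the algebraic closure of the constant field, and let $\varphi$ be the arithmetic Frobenius. The Hochschild--Serre spectral sequence and \eqref{eq:det} show that $\chi(U,T)$ is generated by
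\[
\prod_s\det\bigl(1-\varphi\mid\H^s(\overline U,V_\lambda(k))\bigr)^{(-1)^{s+1}}.
\]
Under Poincar\'e duality, the transpose of $\varphi$ is the geometric Frobenius on $\H^{2-s}_c(\overline U,V_\lambda^\vee(1-k))$. The geometric Frobenius at $x$ has the same eigenvalues on $V_\lambda^\vee(1-k)$ as $\#\kappa(x)^{k-1}\Fr_x$ has on $V$. By Grothendieck's trace formula, the product is $L(U,\rho,1-k)$.

\emph{Step 3: reduction to characters.} Let $F$ be a number field, so that $r_1(F)=[F:\Q]$. We claim that $\chi(X_\ell,T)$ depends only on the $E[G]$-module $V$. Any two lattices are joined by a chain of inclusions $T'\subseteq T$ with $T/T'$ supported at a single prime of $E$. If that prime is not $\lambda$, nothing changes. If it is $\lambda$, then the map on $\H^0_\infty(k)$ is injective with index $[T:T']^{[F:\Q]}$. By Lemma \ref{lem:change}(2), the ratio $\#\H^2_+(k)/\#\Hb(k)$ is the same for $T$ and $T'$. Only the $\lambda$-parts of these groups can differ, so the claim follows.

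Both sides of the proposition are now multiplicative in $V$, compatible with induction between totally real fields, and compatible with enlarging $E$. We may thus assume that $\rho$ is faithful and that $E$ contains the $|G|$-th roots of unity. The complex conjugations are then all equal to one central element $c\in G$, which is trivial for even $k$. By Brauer's theorem, $[V]=\sum_in_i[\Ind_{H_i}^G\psi_i]$ with one-dimensional $\psi_i$. If $c\notin H_i$, then $\psi_i$ induces to a sum of two one-dimensional characters of $H_i\times\langle c\rangle$. So we may assume $c\in H_i$ for all $i$. Projecting to the part where $c$ acts by $(-1)^k$, we may assume that every $(\psi_i,k)$ is critical. It remains to treat $T=\cO_E(\psi)$ for a character $\psi$.

\emph{Step 4: characters.} Take for $F'$ the field cut out by $\psi$, with $\sqrt{-1}$ adjoined if $k$ is even. This is an abelian CM extension of $F$. Apply the homomorphism $\psi^{-1}\colon R\to\cO_\lambda$ to Theorem \ref{thm:Chen}. It sends $\Theta$ to $L(U,\psi,1-k)$ and the idempotent to $1$.

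Let $\mathrm{cyc}$ be the $\ell$-adic cyclotomic character. The annihilator in Theorem \ref{thm:Chen} is generated by the elements $g|_{F'}-\mathrm{cyc}(g)^k$, for $g$ in the absolute Galois group of $F$. Its image therefore generates the ideal $\mathfrak a=(\psi(g)\mathrm{cyc}(g)^k-1)_g$. Since $\Hb(U,k)=\H^1(U,k)$ is finite, its $\lambda$-part is
\[
\H^0\bigl(U,(E_\lambda/\cO_\lambda)(\psi)(k)\bigr)\cong\cO_\lambda/\mathfrak a.
\]

Let $R^\#$ be $R$ with $g$ acting by multiplication by $g^{-1}$. Since $F'$ is totally complex, Shapiro's lemma gives $\H^2(Y\times_XU,\Z_\ell(k))=\H^2_+(U,R^\#(k))$. By Lemma \ref{lem:plus}(1), the functor $\H^2_+$ is right exact. Base change along $\psi^{-1}$ therefore turns this module into $\H^2_+(U,\cO_\lambda(\psi)(k))$. Fitting ideals commute with base change, so
\[
\mathfrak a\cdot L(U,\psi,1-k)=2^{[F:\Q]}\Fitt\H^2_+(U,\cO_\lambda(\psi)(k)).
\]
This is the equality required by Step 1.
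\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Corollary \ref{cor:critical} and Proposition \ref{prop:value} give the equality of ideals away from the characteristic. Suppose $X$ is a curve over $\F_q$. As a function of $t=q^{-s}$, the $L$-function is rational and lies in $1+t\cO_E[[t]]$. By Fatou's lemma it is a quotient of two polynomials in $1+t\cO_E[t]$. So its value at $t=q^{k-1}$ is a unit at the primes dividing $q$. The $\K$-groups have order prime to $q$, and the equality holds at these primes too.

Taking norms gives (1) and (2) up to sign. The norm is the value at $1-k$ of the $L$-function of $V$, regarded as a rational representation. This representation is orthogonal, so its root number is $1$ \cite{FQ,Del}. The completed $L$-function is positive at $s=k$ by the Euler product, and hence at $s=1-k$.

For a function field, the sign therefore comes from the factors $\det_\Q(1-\#\kappa(x)^{k-1}\Fr_x\mid V^{I_x})$ at the places not on $X$. Such a factor has sign $(-1)^{\dim_\Q V^{D_x}}$. For a number field, it comes from $r_1(F)\dim_\Q V$ factors $\Gamma(\tfrac12-\lfloor k/2\rfloor)$, each of sign $(-1)^{\lfloor k/2\rfloor}$.
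\end{proof}

\subsection{Leading terms and regulators}\label{ssec:reg}
Let $F$ be a number field and $k\ge2$. Complex conjugation acts on $Y(\CC)$; let $\iota$ be $(-1)^k$ times the induced involution on functions. Put
\[
T_B=(\Z^{Y(\CC)}\otimes T)^G,\qquad T_B^+=\ker(1-\iota\mid T_B),\qquad\Omega(T)=\tfrac{1-\iota}{2}T_B\cong T_B/T_B^+.
\]
Then $T_B\cong T^{[F:\Q]}$ and $\H^0_\infty(k)\cong T_B^+\otimes\Z_\ell$, naturally in $T$, and $\tr(\iota\mid T_B)=(-1)^k(a-b)$.

By Borel's theorem, Beilinson's regulator divided by $(2\pi i)^{k-1}$ is a $G$-equivariant isomorphism from $\K_{2k-1}(Y)\otimes\RR$ to $(\RR^{Y(\CC)})^{\iota=-1}$; see \cite{Borel,Burgos}. Tensoring with $T$ and taking invariants gives $W_{2k-1}\otimes\RR\cong\Omega(T)\otimes\RR$.

\begin{definition}
The \textbf{regulator} $R_k(X;\cM)$ is the covolume of the image of $\K_{2k-1}(X;\cM)$ in $\Omega(T)\otimes\RR$, where $\Omega(T)$ has covolume $1$. We put
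\[
\epsilon_k(T)=a-b,\quad b,\quad a,\quad b-a\qquad\text{for }k\equiv0,\ 1,\ 2,\ 3\pmod4\text{ respectively}.
\]
\end{definition}

For $T=\Z$ and $\cM=\Sph$, the groups are $\K_n(\cO_F)$ and the regulator is $R_k(F)$ up to a power of $2$. For a critical pair, $\epsilon_k(T)=r_1(F)\dim_\Q V$, and Theorem \ref{thm:main} gives $\delta_k(\rho)=1$.

\begin{proof}[Proof of Theorem \ref{thm:reg}]
For a finitely generated group $A$ with an identification $A\otimes\Q=W_{2k-1}$, let $\mu_T(A)$ be its covolume relative to $\Omega(T)$, divided by $\#A_{\tors}$. If $u\colon A\to A'$ respects the identifications, then $\mu_T(A)=q(u)\mu_T(A')$. Let $A(T)$ be the group obtained from $W_{2k-1}$ and the groups $\Hb(k)$, for all $\ell$, as in Definition \ref{def:K}. Put
\[
h(T)=\mu_T(A(T))\cdot\prod_\ell\#\H^2_+(k).
\]
This number does not involve $\cM$.

We compare it with the $\K$-groups using Proposition \ref{prop:descent}. Only $\ell=2$ matters. Let $r$ be the order of the image of $\pi_{2k-1}\K(X;\cM)_2$ in $\Phi$. The group $\H^1_+(k)/B$ maps onto $\Hb(k)$ with kernel of order $\#\Psi$, and it has index $r$ in $\pi_{2k-1}\K(X;\cM)_2$. Hence
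\[
\mu_T(\K_{2k-1}(X;\cM))=\frac{\mu_T(A(T))}{r\cdot\#\Psi},\qquad\#\K_{2k-2}(X;\cM)=\frac{r\cdot\#\Psi}{\#\Phi}\prod_\ell\#\H^2_+(k).
\]
The table in Proposition \ref{prop:descent} gives $2^{\epsilon_k(T)}=2^{\tr(\iota\mid T_B)}\cdot\#\Phi$. So \eqref{eq:delta} becomes
\begin{equation}\label{eq:deltah}
|L^*(X,V,1-k)|=\delta_k(\rho)\cdot2^{\tr(\iota\mid T_B)}\cdot h(T),
\end{equation}
with $V$ regarded as a rational representation.

Next let $T'\subseteq T$ be a $G$-stable sublattice of finite index. Then $\mu_T=[\Omega(T):\Omega(T')]\,\mu_{T'}$. In the notation of Lemma \ref{lem:change}(2), we have $q(A(T')\to A(T))=[T_B^+:T_B'^+]^{-1}\prod_\ell q(u^1)$. Therefore
\[
\frac{h(T)}{h(T')}=[\Omega(T):\Omega(T')]\cdot[T_B^+:T_B'^+]\cdot\prod_\ell\frac{q(u^2)}{q(u^1)}=\frac{[T_B:T'_B]}{[T:T']^{[F:\Q]}}=1.
\]
By \eqref{eq:deltah}, $\delta_k(\rho)$ depends only on $V$. It is multiplicative in direct sums, so it defines a homomorphism on the rational representation ring of $G$.

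For $T=\Z[G/H]$ we have $\cT=f_{H*}\Z$, $T_B=\Z^{(Y/H)(\CC)}$ and $W_{2k-1}=\K_{2k-1}(Y/H)\otimes\Q$. The $L$-function, the trace and $h(T)$ in \eqref{eq:deltah} are then those of the trivial lattice over $F'^H$. So this homomorphism sends $\Q[G/H]$ to $\delta_k(F'^H)$. This proves the product formula, and (1) follows.

The numbers $\delta_k(F'^H)$ are rational \cite{Borel,Burgos}. So they lie in $2^\Q$ exactly when \eqref{eq:LC} holds, which gives the equivalence in (2). The representation $\Q(\zeta_n)$ of $C_n$ is an integral combination of permutation representations, by M\"obius inversion. Hence we may take $m=1$ if $G$ is abelian. By Brauer's theorem, we may also do so if $E$ contains the $|G|$-th roots of unity. This completes (2). Finally, (3) follows from (2), since \eqref{eq:LC} holds for abelian fields \cite[Theorem 1.4.1]{HK}.
\end{proof}

\subsection{The condition at ramified primes}
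We finish with Theorem \ref{thm:A}(2). It shows that (M1) is needed at the ramified primes, and not just at the generic point.

\begin{example}\label{ex:seven}
Let $X=\Spec\Z$, let $F'$ be the cubic subfield of $\Q(\zeta_7)$, and let $\xi$ be a faithful complex character of $G=C_3$. Put
\[
D=\Sigma^{-6}\fib(G_+\wedge\mathrm S^{3\xi}\to\mathrm S^{3\xi}).
\]
The group $G$ acts trivially on the homology of $\mathrm S^{3\xi}$, so $\DD D$ is an equivariant Moore spectrum for $T=\Z[\zeta_3]$. The cells of $D$ have dimension at least $-7$. By Theorem \ref{thm:compare}(1), for $n\ge10$ the group $\pi_n^G(\K(Y)\otimes\DD D)\otimes\Z_3$ is $\Pi_n:=\pi_n\K(X;\cM_{D,3})_3$.

Let $\cM_3$ be the extension by zero of the restriction of $\cM_{D,3}$ to $\Spec\Z[1/21]$. The prime $7$ is totally ramified and $T^G=0$, so $\cM_3$ is the $3$-component of a Moore sheaf $\cM$. The restriction of $\cM_{D,3}$ to $\Spec\F_7$ is constant with value $\DD(D/G)_{(3)}$. By Quillen's computation of $\K(\F_7)$, we get a fiber sequence
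\[
\K(X;\cM)_3\to\K(X;\cM_{D,3})_3\to Z,\qquad Z=\Map\bigl(D/G,\fib(\psi^7-1\colon\mathrm{ku}^\wedge_3\to\mathrm{ku}^\wedge_3)\bigr).
\]

Now $\Sigma^6D/G$ is the cofiber of $\mathrm S^5\to\mathrm S^5/C_3$, which is the $6$-skeleton of $\mathrm BC_3$. Its reduced complex $\K$-theory vanishes in odd degrees. In degree $0$ it is $J/J^4\cong\Z/9\oplus\Z/3$, where $J$ is the augmentation ideal of the representation ring of $C_3$, and $\psi^7$ acts trivially on it. So for $i\geq5$, the groups $\pi_{2i}Z$ and $\pi_{2i-1}Z$ are the kernel and cokernel of $7^{i-3}-1$ on $\Z/9\oplus\Z/3$. In particular $\#\pi_{11}Z=27$ and $\#\pi_{10}Z=9$.

The sheaves $\cT\otimes\mu_3^{\otimes i}$ on $X_3$ have no nonzero global sections, since they are extended by zero at $7$. So the groups $\pi_{2i-1}\K(X;\cM)_3=\H^1(i)$ are torsion-free, and the boundary maps into them vanish. This leaves an exact sequence of finite groups
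\[
0\to\pi_{11}\K(X;\cM)_3\to\Pi_{11}\to\pi_{11}Z\to\pi_{10}\K(X;\cM)_3\to\Pi_{10}\to\pi_{10}Z\to0.
\]
By Theorem \ref{thm:main} at the prime $3$, the ratio $\#\Pi_{10}/\#\Pi_{11}$ is $9/27$ times the $3$-part of $\Norm_{\Q(\zeta_3)/\Q}L(\Z,\xi,-5)$.
\end{example}

\end{document}
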